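\documentclass[10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\der}{\mathfrak{d}}
\newcommand{\rad}{\mathfrak{r}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\title{\bf A short proof of the characterization of infra-nilmanifolds with expanding maps or non-trivial self-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
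Dekimpe and Der\'e proved that an infra-nilmanifold has an expanding map exactly when its rational Lie algebra has a positive grading preserved by the holonomy group, and they gave a parallel criterion for non-trivial self-covers. We give a short proof of both theorems. The maps are constructed from a single observation: a rational polynomial without constant term takes integer values at sufficiently divisible integers. The converse rests on the triangle inequality and on averaging a derivation. Neither Gromov's theorem, nor the generalized second Bieberbach theorem, nor the theory of algebraic groups is used.
\end{abstract}

A $C^1$ self-map $h$ of a closed Riemannian manifold is called expanding if $\Vert Dh^k(v)\Vert \geq c\lambda^k \Vert v\Vert$ for all tangent vectors $v$ and all $k>0$, with constants $c>0$ and $\lambda>1$. By compactness, the choice of metric is irrelevant. Gromov \cite{grom} showed that, up to homeomorphism, such maps exist only on infra-nilmanifolds. Dekimpe and Der\'e \cite[Theorems 4.2 and 5.4]{dd} determined which infra-nilmanifolds have an expanding map and which have a non-trivial self-cover. Their answers, in terms of gradings of a rational Lie algebra, are Theorems \ref{expinfra} and \ref{covinfra} below.

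The hard step is to pass from a grading to a self-map of a \emph{given} manifold. In \cite{dd} one first constructs morphisms of an auxiliary lattice. Powers of these are moved to commensurable lattices by means of lattice hulls, index computations, permutations of normal subgroups and subnormal series, avoiding a finite set of primes. A further argument deals with the holonomy. Cornulier \cite{corn} independently treated torsion-free nilpotent groups, with a technical lemma for the passage to arbitrary lattices. He and Der\'e \cite{dere} also showed, using algebraic groups, that the criteria depend neither on the holonomy nor on the ground field. For the passage to infra-nilmanifolds, \cite{dere} relies on \cite{dd}, and \cite{dere2} extends the methods of \cite{dd} to groups with torsion.

Here this whole step is the few lines of Proposition \ref{dilation}. If $\delta_t$ are the dilations of the grading and $\gamma$ is a deck transformation, then the commutator $\delta_t\gamma\delta_t^{-1}\gamma^{-1}$ is a translation which depends polynomially on $t$ and is trivial at $t=1$. Hence it lies in the lattice when $t-1$ is sufficiently divisible. This treats the lattice and the holonomy at once. In the other direction, \cite{dd} uses Gromov's theorem and the generalized second Bieberbach theorem. We replace the first by a direct estimate and the second by an average over the holonomy group. The only background needed is the classical description of lattices and almost-Bieberbach groups.

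Several ideas are borrowed. Dilating by an integer congruent to $1$ goes back to Epstein and Shub \cite{es} for flat manifolds, and to our knowledge it also underlies the lemma in \cite{corn}. Comparing the lift of an expanding map with an automorphism is classical, see Shub \cite{shub}, Franks \cite{fran} and the account in \cite[Section 4]{deki2}. Taking norms of eigenvalues to obtain a rational grading is the idea of \cite[Section 3]{dd}. No result of these papers is assumed.

Section \ref{prel} fixes the setting. Section \ref{endos} associates an automorphism to an injective group morphism and Section \ref{grad} associates a grading to an automorphism. The two theorems are proved in Sections \ref{algexp} and \ref{alghop}. Section \ref{appl}, which is not needed for them, gives a short proof of the refinement due to Cornulier and Der\'e.

\section{Lattices and the rational holonomy representation}
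\label{prel}

Let $G$ be a connected and simply connected nilpotent Lie group of dimension $d\geq 1$, with Lie algebra $\lie$. The map $\exp:\lie\to G$ is a diffeomorphism, and we use it to identify $\Aut(G)$ with $\Aut(\lie)$. An automorphism is called expanding if all its eigenvalues have absolute value $>1$. We use three standard facts about a lattice $N$ of $G$, see \cite[Sections 1.2 and 5.1]{cg} and \cite[Chapter II]{ragh}.
\begin{enumerate}[(M1)]
\item The $\Q$-span $\lien$ of $\log(N)$ is a rational form of $\lie$, and it is the same for all finite index subgroups of $N$. It has a basis $X_1,\ldots,X_d$ such that
$$\psi:\R^d\to\lie, \qquad \psi(a)=\log\big(\exp(a_1X_1)\cdots\exp(a_dX_d)\big)$$
is a bijection with $\psi(\Z^d)=\log(N)$. In this basis, $\psi$ and $\psi^{-1}$ are polynomial with rational coefficients.
\item Every group morphism $N\to G$ extends uniquely to a continuous endomorphism of $G$.
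\item If $\delta\in\Aut(G)$ and $\delta(N)\subseteq N$, then $[N:\delta(N)]=\vert\det\delta\vert$, as both sides are the ratio of the covolumes.
\end{enumerate}

\begin{Lem}
\label{poly}
Let $u(s)$ be a polynomial with coefficients in $\lien$ and $u(0)=0$. Then there is an integer $m\geq1$ such that $\exp u(s)\in N$ for all $s\in m\Z$.
\end{Lem}

\begin{proof}
The coordinates of $\psi^{-1}(u(s))$ are rational polynomials without constant term. Take for $m$ a common denominator of their coefficients.
\end{proof}

The group $G\rtimes\Aut(G)$ acts on $G$ by $(g,f)\cdot x=gf(x)$. An almost-Bieberbach group is a discrete, torsion-free and cocompact subgroup $\Gamma$ of $G\rtimes C$, where $C\le\Aut(G)$ is compact, and $\Gamma\backslash G$ is the corresponding infra-nilmanifold. We recall the usual normal form, referring to \cite{deki} for background. The group $N=\Gamma\cap G$ is a lattice of $G$ and has finite index in $\Gamma$, so $\Gamma$ is finitely generated. Put $N^\Q=\exp(\lien)$. The group $N^\Q\Gamma$ splits over $N^\Q$, and the action of a complement by conjugation gives the rational holonomy representation, a finite group $F\le\Aut(\lien)$. The complement, being finite, fixes a point of $G$. Conjugation by a right translation moves this point to the identity and changes neither $N$ nor the manifold. So throughout the paper
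$$\Gamma\subseteq N^\Q\rtimes F,\qquad \Gamma/N\cong F.$$
An $F$-invariant inner product on $\lie$ defines a left-invariant metric on $G$ which descends to $\Gamma\backslash G$.

Finally, let $\gr\lien$ be the direct sum of the successive quotients of the lower central series of $\lien$. An automorphism or derivation $A$ of $\lien$ induces a linear map $\bar A$ on $\gr\lien$ with the same characteristic polynomial. Inner automorphisms induce the identity. We say that $A$ \emph{commutes with $F$ on $\gr\lien$} if $\bar A\bar f=\bar f\bar A$ for all $f\in F$.

\section{Injective group morphisms of almost-Bieberbach groups}
\label{endos}

Let $\Lambda$ be the normal subgroup of $\Gamma$ generated by all $\vert F\vert$-th powers. It lies in $N$ and every endomorphism of $\Gamma$ maps it into itself. The quotient $N/\Lambda$ is finitely generated, nilpotent and of finite exponent, hence finite. So $\Lambda$ is a lattice with rational Lie algebra $\lien$. For an endomorphism $\theta$ of $\Gamma$, we call the extension of $\theta\vert_\Lambda$ given by (M2) the \emph{linear part} of $\theta$.

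\begin{Lem}
\label{linear}
Let $\theta:\Gamma\to\Gamma$ be an injective group morphism with linear part $\delta$. Then $\delta\in\Aut(\lien)$, and:
\begin{enumerate}
\item the characteristic polynomial of $\delta$ lies in $\Z[X]$ and $\vert\det\delta\vert=[\Gamma:\theta(\Gamma)]$;
\item some positive power of $\delta$ commutes with $F$ on $\gr\lien$.
\end{enumerate}
\end{Lem}

\begin{proof}
The map $\delta$ sends $\log(\Lambda)$ injectively into itself. Every $X\in\lien$ has a non-zero multiple in $\log(\Lambda)$, by Lemma \ref{poly} for $u(s)=sX$. So $\delta$ restricts to an automorphism of $\lien$.

The $\Z$-span of $\log(\Lambda)$ is mapped into itself by $\delta$, and it is finitely generated because its elements have bounded denominators by (M1). So the characteristic polynomial is integral. Computing $[\Gamma:\theta(\Lambda)]$ in two ways with (M3) gives $[\Gamma:\theta(\Gamma)]\,[\Gamma:\Lambda]=[\Gamma:\Lambda]\,\vert\det\delta\vert$.

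Write $c_\gamma\in\Aut(G)$ for conjugation by $\gamma=(g,f)\in\Gamma$, so that $\bar c_\gamma=\bar f$. The identity $\delta c_\gamma=c_{\theta(\gamma)}\delta$ holds on $\Lambda$, hence on $G$. Thus conjugation by $\bar\delta$ permutes the finite set $\{\bar f\mid f\in F\}$, and some power of this permutation is trivial.
\end{proof}

\begin{Lem}
\label{estimate}
If $\Gamma\backslash G$ has an expanding map, then some injective group morphism $\Gamma\to\Gamma$ has an expanding linear part.
\end{Lem}

\begin{proof}
Use a metric as in Section \ref{prel}, with distance function $\rho$ on $G$. After passing to an iterate, the expanding map stretches all tangent vectors by a factor at least $2$. As a local diffeomorphism of a closed manifold it is a covering, so it lifts to a diffeomorphism $h$ of $G$. The inverse of $h$ has derivative of norm at most $\frac12$, so $\rho(hx,hy)\geq 2\rho(x,y)$. Let $\delta$ be the linear part of the injective group morphism $\theta:\Gamma\to\Gamma$, $\theta(\gamma)=h\gamma h^{-1}$.

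For $n\in\Lambda$ we have $h(nx)=\theta(n)h(x)$ and $\delta(nx)=\theta(n)\delta(x)$. So the continuous function $\rho(hx,\delta x)$ descends to the compact space $\Lambda\backslash G$ and is bounded by a constant $B$. Writing $\vert x\vert=\rho(x,1)$, the triangle inequality gives $\vert\delta x\vert\geq 2\vert x\vert-2B$, and therefore
$$\vert\delta^kx\vert-2B\geq 2^k\,(\vert x\vert-2B)\qquad\text{for all } k\geq0.$$
Hence every point with bounded forward $\delta$-orbit lies in the compact ball $\vert x\vert\le 2B$.

Suppose that $\delta$ has an eigenvalue of absolute value $\le1$. The real or imaginary part of an eigenvector gives $0\neq X\in\lie$ with bounded forward orbit. Then the ball contains all of $\exp(\R X)$, which is impossible because $\exp$ is a homeomorphism.
\end{proof}

\section{Gradings from automorphisms}
\label{grad}

\begin{Def}
A grading of $\lien$ is a decomposition $\lien=\bigoplus_{i\in\Z}\lien_i$ into subspaces with $[\lien_i,\lien_j]\subseteq\lien_{i+j}$. It is positive if only degrees $i>0$ occur, non-negative if only degrees $i\geq0$ occur, and non-trivial if $\lien\neq\lien_0$. It is preserved by $F$ if $f(\lien_i)=\lien_i$ for all $f\in F$ and all $i$.
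\end{Def}

Recall that the generalized eigenspaces $V_\lambda$ of an automorphism $\varphi$ satisfy $[V_\lambda,V_\mu]\subseteq V_{\lambda\mu}$, and that those of a derivation $D$ satisfy $[V_\lambda,V_\mu]\subseteq V_{\lambda+\mu}$. Indeed, the bracket intertwines $\varphi\otimes\varphi$ with $\varphi$, and $D\otimes1+1\otimes D$ with $D$.

\begin{Prop}
\label{grading}
Assume that $\varphi\in\Aut(\lien)$ commutes with $F$ on $\gr\lien$.
\begin{enumerate}[(a)]
\item If $\varphi$ is expanding, then $F$ preserves a positive grading of $\lien$.
\item If the characteristic polynomial of $\varphi$ lies in $\Z[X]$ and $\vert\det\varphi\vert>1$, then $F$ preserves a non-negative and non-trivial grading of $\lien$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $E\subseteq\mathbb{C}$ be the splitting field of the characteristic polynomial and consider the morphism
$$\nu:E^\times\to\Q_{>0},\qquad \nu(\lambda)=\prod_{\sigma\in\Gal(E/\Q)}\vert\sigma(\lambda)\vert.$$
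In case (a), $\nu(\lambda)>1$ for every eigenvalue $\lambda$, since its conjugates are eigenvalues too. In case (b), these numbers are positive integers. They are not all $1$, since their product with multiplicities is $\vert\det\varphi\vert^{[E:\Q]}$.

Define a morphism $w_M:\Q_{>0}\to\Z$ by $w_M(p)=\lfloor M\log p\rfloor$ for every prime $p$. As $M\to\infty$ we have $w_M(q)/M\to\log q$ for each $q$. So for large $M$, the Galois invariant morphism $w=w_M\circ\nu:E^\times\to\Z$ is positive on the eigenvalues with $\nu(\lambda)>1$, and it vanishes on those with $\nu(\lambda)=1$.

Let $D$ act as multiplication by $w(\lambda)$ on each generalized eigenspace $V_\lambda\subseteq\lien\otimes E$ of $\varphi$. Since $w(\lambda\mu)=w(\lambda)+w(\mu)$, this is a derivation. Since $w$ is constant on the roots of each $\Q$-irreducible factor of the characteristic polynomial, the Chinese remainder theorem gives $D=P(\varphi)$ for some $P\in\Q[X]$. So $D$ is a derivation of $\lien$ which commutes with $F$ on $\gr\lien$. The derivation
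$$D'=\frac1{\vert F\vert}\sum_{f\in F}fDf^{-1}$$
commutes with $F$ and induces the same map on $\gr\lien$ as $D$. Its eigenvalues are therefore the integers $w(\lambda)$, and its generalized eigenspaces $\lien_i=\ker(D'-i)^d$ form the required grading.
\end{proof}

\section{Infra-nilmanifolds with an expanding map}
\label{algexp}

Given a non-negative grading of $\lien$ and $t>0$, let $\delta_t\in\Aut(G)$ be the dilation which acts on $\lien_i$ as multiplication by $t^i$. If $F$ preserves the grading, then $\delta_t$ commutes with $F$.

\begin{Prop}
\label{dilation}
If $F$ preserves a non-negative grading of $\lien$, then there is an integer $m\geq1$ such that $\delta_t\Gamma\delta_t^{-1}\subseteq\Gamma$ for every positive integer $t\equiv1\pmod m$.
\end{Prop}

\begin{proof}
Since $\Gamma$ is finitely generated, it suffices to find such an $m$ for a single element $\gamma=(g,f)$ and then take a common multiple. As $\delta_t$ commutes with $f$,
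$$\delta_t\gamma\delta_t^{-1}\gamma^{-1}=\delta_t(g)\,g^{-1}\in G.$$
Write $\log g=\sum_iY_i$ with $Y_i\in\lien_i$, so that $\log\delta_t(g)=\sum_it^iY_i$. By the Baker--Campbell--Hausdorff formula, $u(s)=\log\big(\delta_{1+s}(g)g^{-1}\big)$ is a polynomial with coefficients in $\lien$, and $u(0)=0$. Lemma \ref{poly} gives an $m$ such that $\delta_t\gamma\delta_t^{-1}\in N\gamma\subseteq\Gamma$ whenever $t\equiv1\pmod m$.
\end{proof}

\begin{Thm}[Dekimpe--Der\'e]
\label{expinfra}
For an infra-nilmanifold $\Gamma\backslash G$ with rational holonomy representation $F\le\Aut(\lien)$, these conditions are equivalent:
\begin{enumerate}
\item there is an expanding map on $\Gamma\backslash G$;
\item $F$ preserves a positive grading of $\lien$;
\item $F$ commutes with an expanding automorphism of $\lien$.
\end{enumerate}
\end{Thm}

\begin{proof}
Assume 1. By Lemmas \ref{estimate} and \ref{linear}, some expanding automorphism of $\lien$ commutes with $F$ on $\gr\lien$. The same is clearly true under 3. So each of 1 and 3 implies 2, by Proposition \ref{grading}(a).

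Assume 2. Then $\delta_2$ satisfies 3. For $t>1$ as in Proposition \ref{dilation}, the map $\Gamma x\mapsto\Gamma\delta_t(x)$ is well defined and smooth. Choose an $F$-invariant inner product on $\lie$ for which the $\lien_i$ are mutually orthogonal. In the corresponding metric this map stretches all tangent vectors by a factor at least $t$, which gives 1.
\end{proof}

\section{Co-Hopfian almost-Bieberbach groups}
\label{alghop}

A group is co-Hopfian if all its injective endomorphisms are surjective. The same ingredients decide when $\Gamma$ has this property.

\begin{Thm}[Dekimpe--Der\'e]
\label{covinfra}
For an almost-Bieberbach group $\Gamma$ with rational holonomy representation $F\le\Aut(\lien)$, these conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ is not co-Hopfian;
\item $F$ preserves a non-negative and non-trivial grading of $\lien$;
\item $F$ commutes with some $\varphi\in\Aut(\lien)$ which has characteristic polynomial in $\Z[X]$ and $\vert\det\varphi\vert>1$.
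\end{enumerate}
\end{Thm}

\begin{proof}
Assume 1 and let $\theta$ be injective but not surjective. By Lemma \ref{linear}, a power of its linear part satisfies the hypotheses of Proposition \ref{grading}(b). So does any $\varphi$ as in 3. Hence each of 1 and 3 implies 2.

Assume 2. Then $\delta_2$ satisfies 3. For $t>1$ as in Proposition \ref{dilation}, conjugation by $\delta_t$ is an injective endomorphism of $\Gamma$ with linear part $\delta_t$. By Lemma \ref{linear} its image has index $\det\delta_t>1$, which gives 1.
\end{proof}

\noindent In the last case $\delta_t$ induces a self-cover of $\Gamma\backslash G$ with $\det\delta_t$ sheets. Conversely, a non-trivial self-cover induces an injective endomorphism of $\Gamma$ which is not surjective. So the three conditions also characterize the existence of a non-trivial self-cover.

\section{Applications}
\label{appl}

It was conjectured in \cite{dd} that the holonomy group can be dropped from both criteria. This was proved, together with independence of the ground field, in \cite{corn} and \cite{dere}. Averaging a derivation gives this result as well, with the radical of a Lie algebra in place of the algebraic tori used there.

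\begin{Prop}[Cornulier, Der\'e]
\label{descent}
Let $F\le\Aut(\lien)$ be finite and $K$ a field of characteristic zero. If $\lien\otimes K$ has a positive grading, then $F$ preserves a positive grading of $\lien$. The same holds for non-negative and non-trivial gradings.
\end{Prop}

\begin{proof}
Let $\der$ be the Lie algebra of derivations of $\lien$ and $\rad$ its solvable radical. We use that $\der=\rad+[\der,\der]$ and that $[\der,\rad]$ annihilates every finite dimensional simple $\der$-module \cite[Chapter I, \S\S5--6]{bour}. Let $W_1,\ldots,W_r$ be the composition factors of the $\der$-module $\lien$ and put $\tau_j(D)=\tr(D\vert_{W_j})/\dim W_j$. Call $D$ \emph{good} if all $\tau_j(D)$ are positive or, for the second statement, if they are non-negative and not all zero.

Let $D_0\in\der\otimes K$ act as multiplication by $i$ in degree $i$. The $\tau_j(D_0)$ are averages of degrees, so they are rational and have the required signs. The rational linear system $\tau_j(D)=\tau_j(D_0)$ is solvable over $K$, hence over $\Q$, so there is a good $D\in\der$. The $\tau_j$ vanish on $[\der,\der]$, so we may take $D\in\rad$. Conjugation by an element of $F$ preserves $\rad$ and, by the Jordan--H\"older theorem, permutes the $\tau_j$. Averaging over $F$, we get a good $D\in\rad$ which commutes with $F$.

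Let $E$ be the splitting field of the characteristic polynomial of $D$ and let $T(\lambda)\in\Q$ be the average of the Galois conjugates of $\lambda\in E$. On $W_j$ the map $D$ commutes with $\der$, so its minimal polynomial there is irreducible by Schur's lemma. Thus $T(\lambda)=\tau_j(D)$ for every eigenvalue $\lambda$ on $W_j$. Add up the generalized eigenspaces of $D$ according to the value of $T$. Since $T$ is Galois invariant and additive, these sums are defined over $\Q$ and form a grading indexed by the numbers $\tau_j(D)$, which $F$ preserves. Clearing denominators finishes the proof.
\end{proof}

Together with Theorems \ref{expinfra} and \ref{covinfra}, the case $K=\R$ recovers the classification in \cite{dere}.

\begin{Cor}
An infra-nilmanifold $\Gamma\backslash G$ has an expanding map if and only if $\lie$ has a positive grading. It has a non-trivial self-cover if and only if $\lie$ has a non-negative and non-trivial grading.
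\end{Cor}

\end{document}
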